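\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fu}{\mathfrak{u}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Eul}{\operatorname{Eul}}
\newcommand{\tr}{\operatorname{tr}}
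\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Ramified local relative characters]{Ramified Local Relative Characters of Strongly Tempered Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan and Zhang evaluated the local relative characters of ten strongly tempered spherical varieties on the spherical vectors of unramified representations. In this paper, we evaluate them on the Iwahori-fixed vectors of all tempered representations. For the eight split models, in residue characteristic greater than $7$, we treat all tempered subquotients of principal series, of arbitrary conductor, with Roche's types in place of the Iwahori subgroup. Discrete series and non-generic representations are included. The answer is a product formula in an affine Hecke algebra when the $L$-factor of the cuspidal support is finite at $1/2$. In general it is a pairing of two spinor classes on a Springer fiber of the dual group.
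\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

Let $G$ be a reductive group over a number field and let $H=H_0\ltimes U$ be a strongly tempered spherical subgroup. Here $H_0$ is reductive, and $U$ is either trivial or a unipotent radical carrying a generic character $\xi$. The conjectures of Ichino--Ikeda type (\cite{II}, \cite{SV}) factor the square of the $H$-period of a cusp form into the local relative characters
\begin{equation}\label{def I}
I_H(v,v')=\int_{H(F)}\langle \pi(h)v,v'\rangle\,\xi(h)^{-1}\,dh,\qquad v,v'\in\pi .
\end{equation}
Here $F$ is a local field, $\pi$ is a tempered representation of $G(F)$, and the integral is regularized if $U\neq1$.

Throughout the paper, $F$ is a $p$-adic field with $p\ne2$, with ring of integers $\CO_F$, uniformizer $\varpi$ and residue field of cardinality $q$. The pair $(G,H)$ is one of the models of Table \ref{table}, with the unramified group and character data of \cite{WZ}. We always divide $G$, $H$ and $H_0$ by the intersection of $H$ with the center of $G$.

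\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
& $G$ & $H$ & $\rho_X$\\ \hline
1 & $\GL_4\times\GL_2$ & $\GL_2\times\GL_2$ & $(\wedge^2\otimes\std_2)\oplus\std_4\oplus\std_4^\vee$\\
2 & $\GU_4\times\GU_2$ & $(\GU_2\times\GU_2)^0$ & $(\wedge^2\otimes\std_2)\oplus\std_4\oplus\std_4^\vee$\\
3 & $\GSp_6\times\GSp_4$ & $(\GSp_4\times\GSp_2)^0$ & $\Spin_7\otimes\Spin_5$\\
4 & $\GL_6$ & $\GL_2\ltimes U$ & $\wedge^3$\\
5 & $\GU_6$ & $\GU_2\ltimes U$ & $\wedge^3$\\
6 & $\GSp_{10}$ & $\GL_2\ltimes U$ & $\Spin_{11}$\\
7 & $\GSp_6\times\GL_2$ & $\GL_2\ltimes U$ & $\Spin_7\otimes\std_2$\\
8 & $\GSO_8\times\GL_2$ & $\GL_2\ltimes U$ & $\mathrm{HSpin}_8\otimes\std_2$\\
9 & $\GSO_{12}$ & $\GL_2\ltimes U$ & $\mathrm{HSpin}_{12}$\\
10 & $E_7$ & $\PGL_2\ltimes U$ & $\omega_7$\\ \hline
\end{tabular}
\medskip
\caption{}\label{table}
\end{table}

The main theorem of Wan and Zhang \cite[Theorem 1.1]{WZ} says that, for $\pi$ unramified and $v$ a spherical unit vector,
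\begin{equation}\label{WZ formula}
I_H(v,v)=\frac{\Delta_G(1)}{\Delta_{H_0}(1)}\cdot\frac{L(1/2,\pi,\rho_X)}{L(1,\pi,\mathrm{Ad})},
\end{equation}
where $\Delta_G(1)=q^{\dim G}/|G(\mathbb{F}_q)|$. Our goal is to compute \eqref{def I} when $\pi$ is ramified.

\subsection{The local relative character}\label{sec:main1}
Let $K=G(\CO_F)$. Let $B=TN$ be the conjugate of the standard Borel subgroup by the representative of the open orbit chosen in \cite{WZ}, so that $BH$ is open. Let $\bar N$ be opposite to $N$, and let $\rho$ be half the sum of the positive roots. Fix a character $\chi$ of $T(\CO_F)$. We work in one of two cases.
\begin{itemize}
\item[(A)] The model is any of the ten, $\chi=1$, and $J=B(\CO_F)\bar N(\varpi\CO_F)$ is the Iwahori subgroup.
\item[(B)] The model is split (that is, not Model 2 or 5), $p>7$, $\chi$ is arbitrary, and $(J,\chi)$ is Roche's type \cite{Ro}.
\end{itemize}
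Let $\pi^\chi$ be the $(J,\chi)$-isotypic subspace of $\pi$. For irreducible $\pi$, it is nonzero exactly when $\pi$ is a subquotient of a principal series induced from an extension of $\chi$.

Let $G_\chi$ be the group dual to the centralizer of $\chi:\CO_F^\times\to\hat T$, and let $V$ be the space of $\chi$-invariants in $\rho_X$. In case (A), $G_\chi=G$ and $V=\rho_X$. Write $\Phi_\chi$, $W_\chi$ and $w_0$ for the relative root system, Weyl group and longest element of $G_\chi$. For $\alpha\in\Phi_\chi$, let $q_\alpha\in\{q,q^2\}$ be the size of the residual root group and let $\alpha^\vee$ be the sum of the absolute coroots above $\alpha$. Put $\rho^\vee=\frac12\sum_{\alpha\in\Phi_\chi^+}\alpha^\vee$.

The Hecke algebra $\CH$ of $(J,\chi)$ is the Iwahori--Hecke algebra of $G_\chi$. It is generated by the elements $T_w$ for $w\in W_\chi$, with parameters $q_w$, and by the Bernstein subalgebra $\CA$. The latter has a basis $x^\lambda$ indexed by the lattice $X_*$ of $F$-rational cocharacters of $T$ (see Section \ref{sec:Hecke}). We view elements of $\CA$ as functions of an unramified character $\theta$, or of its parameter $x\in\hat T\sigma$, where $\sigma$ is the Frobenius. Let $e_+$ and $e_-$ be the trivial and sign idempotents of the finite Hecke algebra, and let $Q=\sum_{w\in W_\chi}q_w^{-1}$.

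Let $\Theta^+$ be the set of weights $\gamma$ of $\rho_X$ with $\langle\gamma,\rho\rangle>0$. It defines a decomposition $V=V^+\oplus V^-$ into Lagrangians. Put
\[
P=\det(1-q^{-1/2}x\,|\,V^+),\qquad P^-=\det(1-q^{-1/2}x\,|\,V^-),\qquad z=PP^- .
\]
The element $z$ is central in $\CH$. The scalar $z(\pi)$ by which it acts on $\pi^\chi$ is the inverse of the value at $1/2$ of the $L$-factor of the cuspidal support of $\pi$.

Choose a dominant $\nu\in X_*$ such that $t=\nu(\varpi)^{-1}$ satisfies
\begin{equation}\label{admissible}
\bar N_t:=t(J\cap\bar N)t^{-1}\subset \ker(\chi|_{B(\CO_F)})\cdot H(\CO_F).
\end{equation}
Every sufficiently dominant $\nu$ will do, and in case (A) we take $\nu=0$. Let $c(\lambda)\ge0$ be the conductor exponent of $\chi\circ\lambda$. Define
\[
\kappa=\Delta_{H_0}(1)\vol(\bar N_t),\qquad
\mu=\frac12\sum_{\gamma\in\Theta^+}c(\gamma)\gamma-\frac12\sum_{\beta>0}c(\beta^\vee)\beta^\vee-\nu,
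\]
where $\beta$ runs over the positive roots of $G$. In case (A), $\mu=0$ and $\kappa=\Delta_{H_0}(1)q^{-\dim N}$. Finally set
\[
R=x^{\mu-\rho^\vee}P .
\]
This element lies in the Hecke algebra $\CH'$ of a slightly larger lattice, and $R^*e_-R$ lies in $\CH$.

\begin{thm}\label{main 1}
In cases \textup{(A)} and \textup{(B)}, for every irreducible tempered representation $\pi$ and all $v,v'\in\pi^\chi$, we have
\[
z(\pi)\, I_H(\pi(t)v,\pi(t)v')=\kappa Q\,\langle \pi(R^*e_-R)v,v'\rangle .
\]
\end{thm}

\subsection{The formula on the Springer fiber}\label{sec:main2}
Theorem \ref{main 1} computes $I_H$ on $\pi(t)\pi^\chi$ unless $z(\pi)=0$. This happens for many discrete series, and such representations need not be limits of tempered representations with $z(\pi)\ne0$. Our second theorem has no such exception.

Let $\phi$ be a bounded unramified $L$-parameter of $G_\chi$. Its product with $\chi$ is a parameter of $G$, also denoted by $\phi$. It gives a semisimple element $s\in\hat G_\chi\sigma$ and a nilpotent element $n\in\hg:=\mathrm{Lie}(\hat G_\chi)$ with $\mathrm{Ad}(s)n=qn$. Let $\Pi_\phi$ be the sum of the members $\pi$ of the packet with $\pi^\chi\ne0$, each counted with the dimension of its representation of the component group. For $f\in\CH$ put
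\[
I_\phi(f)=\sum_v I_H\big(\Pi_\phi(t)\Pi_\phi(f)v,\Pi_\phi(t)v\big),
\]
where $v$ runs over an orthonormal basis of $\Pi_\phi^\chi$. The modules $\pi^\chi$ are simple and pairwise non-isomorphic, so $I_\phi$ determines the form $I_H$ on each space $\pi(t)\pi^\chi$.

Let $Y$ be the smooth projective variety of $s$-stable Borel subalgebras of $\hg$ that contain $n$. The generators of $\CH$ act on $K(Y)_\BC$ by operators of Kazhdan--Lusztig type, and there is a Koszul class $\mathbf 1\in K(Y)_\BC$. Both are defined in Section \ref{sec:operators}.

The element $a=q^{1/2}s$ acts on $V$. Its fixed space $V^a$ carries the nondegenerate quadratic form $\langle nv,v\rangle$. Put
\[
L^*=\det\big(1-a\,|\,(V/V^a)^*\big)^{-1}.
\]
The class in $K(Y)_\BC$ of an $a$-equivariant bundle is the sum of its eigenbundles, weighted by their eigenvalues. The two Lagrangians $V^+$ and $V^\flat=w_0V^-$ are stable under the Borel subgroup, so they define subbundles of $Y\times V$.

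Suppose that $\dim V^a=2m$. Fix a maximal isotropic subspace $L\subset V^a$, and let $\BS=\wedge L$ be the spinor module. For $E=V^+$ or $V^\flat$, let $\BS(E)\in K(Y)$ be the bundle of even spinors killed by $E^a$ minus the bundle of odd spinors killed by $E^a$. Define the \emph{spinor class}
\[
\varsigma(E)=\BS(E)\cdot\sum_i(-1)^i\wedge^i\big(V/(E+V^a)\big)^* .
\]
We also need the following unit of $\CA$ and bijection of $\CH$:
\[
\omega=\det(1-q\sigma\,|\,\mathrm{Lie}\,\hat T)^{-1}\prod_{\alpha\in\Phi_\chi^+}(-q_\alpha^{-1}x^{-\alpha^\vee}),\qquad f\mapsto f^\sharp=x^{\mu}fT_{w_0}x^{-w_0\mu}.
\]

\begin{thm}\label{main 2}
In cases \textup{(A)} and \textup{(B)}, the following hold for every $\phi$ as above and every $f\in\CH$.
\begin{enumerate}
\item If $\dim V^a$ is odd, then $I_\phi(f)=0$.
\item If $\dim V^a=2m$, then, with $\Eul$ the Euler characteristic,
\[
I_\phi(f)=(-1)^m\kappa L^*\cdot\Eul\Big(Y,\ \omega\,\varsigma(V^+)\cdot f^\sharp\big(\varsigma(V^\flat)\mathbf 1\big)\Big).
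\]
\item As $\phi$ runs over the unitary unramified twists of a discrete parameter of a Levi subgroup, $I_\phi(f)/L(1/2,\phi,\rho_X)$ is a Laurent polynomial in the twist.
\end{enumerate}
\end{thm}

In case (A) one has $\epsilon(1/2,\phi,\rho_X)=(-1)^{\dim V^a}$, so part (1) is the vanishing predicted by the root number.

When $f^\sharp\in\CA$, the answer can be written without geometry. Put
\[
D=\prod_{\alpha\in\Phi_\chi^+}(1-q_\alpha^{-1}x^{\alpha^\vee}),\qquad D^-=\prod_{\alpha\in\Phi_\chi^+}(1-q_\alpha^{-1}x^{-\alpha^\vee}),
\]
\[
\Av(b)=\sum_{w\in W_\chi}w\Big(b\prod_{\alpha\in\Phi_\chi^+}(1-x^{\alpha^\vee})^{-1}\Big).
\]

\begin{prop}\label{limit}
Let $E=V^+\cap V^\flat$. If $f^\sharp=b\in\CA$, then
\[
I_\phi(f)=\kappa\lim_{y\to1}\ \Av\Big(b\,D^-\,\frac{\det(1-y^{-1}q^{-1/2}x\,|\,E)}{\det(1-yq^{-1/2}x\,|\,E^*)}\Big)(s).
\]
\end{prop}

The order of operations matters here: one evaluates at $s$ before taking the limit.

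\subsection{Steinberg representations and test vectors}
We record two further results in case (A).

\begin{cor}\label{Steinberg}
Let $\pi$ be a unitary unramified twist of the Steinberg representation and let $v\in\pi^J$ be a unit vector. Write $\rho_X\circ\phi=\bigoplus_j\epsilon_j\boxtimes\mathrm{Sym}^{2m_j-1}$, where $\epsilon_j$ is the eigenvalue of Frobenius. Then
\[
I_H(v,v)=\kappa Q\,q^{-2\langle\rho^\vee,\rho\rangle}\prod_j\big(q^{m_j(m_j-1)/2}\,|1-\epsilon_j|\big)\cdot L(1/2,\pi,\rho_X).
\]
\end{cor}

For $E_7$ we have $(m_j)=(5,9,14)$. The value is $0$ for the Steinberg representation. For its unramified quadratic twist it is
\[
\frac{8\,[K:J]\,q^{-388}}{(1-q^{-2})(1+q^{-5})(1+q^{-9})(1+q^{-14})}.
\]

\begin{prop}\label{test}
For Models 4 and 6--10, let $\pi$ be an irreducible representation with $\pi^J\neq0$, where $J$ is the Iwahori subgroup. Then every nonzero element of $\mathrm{Hom}_{H(F)}(\pi,\xi)$ is nonzero on $\pi^J$.
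\end{prop}

So for these six models, Theorems \ref{main 1} and \ref{main 2} determine $I_H$ on the whole of every tempered Iwahori-spherical representation.

\subsection{Earlier work}
The formula \eqref{WZ formula} rests on the method of Sakellaridis \cite{Sa}. Unramified computations for further strongly tempered spaces, in the framework of \cite{BZSV}, are in \cite{MWZ} and \cite{Loh}. Ramified values are known in low rank, for instance for the trilinear model (\cite{II}, \cite{Hs}) and for Bessel models of $\GSp_4$ \cite{DPSS}. Cai and Fan \cite{CF} study the variation of \eqref{def I} in families.

Several ideas in our proof come from elsewhere. The study of a unique functional through a Hecke module of rank one is in the spirit of \cite{BBF}. Lemma \ref{support} is a version of the support bounds in \cite{O}, \cite{BK} and \cite{SV}. Equivariant $K$-theory was used in place of residue calculus by Kazhdan and Okounkov \cite{KO}, and a dual description of Iwahori invariants for hyperspherical varieties is conjectured in \cite{FGT}. We use Hochster's pairing \cite{Ho}, and $\BS(E)$ is a $K$-theoretic form of the Euler class of Edidin and Graham \cite{EG}.

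\begin{rmk}
One would like a formula for all tempered representations on all pure inner forms, and we do not obtain one. We do not treat representations that lie in no principal series, nor ramified $\chi$ when $G$ is non-split or $p\le7$. Outside the setting of Proposition \ref{test}, we do not claim that $\pi(t)\pi^\chi$ always contains a test vector.
\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec:strategy} collects the known results that we use and describes the steps of the proof. Section \ref{sec:ps} treats the unitary principal series. Theorem \ref{main 1} is proved in Section \ref{sec:tempered}, and Theorem \ref{main 2} and Proposition \ref{limit} are proved in Section \ref{sec:dual}. Section \ref{sec:app} contains the proofs of Corollary \ref{Steinberg} and Proposition \ref{test}.

\section{The strategy}\label{sec:strategy}

\subsection{Notation and the models}
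We often write $G,H,\dots$ for the groups of $F$-points. The Haar measures on $H$, $\bar N$ and $G$ give volume one to $H(\CO_F)$, $\bar N(\CO_F)$ and $J$. We extend $\chi$ to $T(F)$ by $\chi(\lambda(\varpi))=1$ for $\lambda\in X_*$. The following facts are taken from \cite[Sections 2--8]{WZ}.

\begin{itemize}
\item[(M1)] We have $B\cap H=1$, and $B(F)H(F)$ is the only open double coset. The group $H$ acts trivially on the top exterior power of its Lie algebra. For densities on $B\backslash G$, $\int_H=\Delta_{H_0}(1)\int_{\bar N}$. Also $\bar N(\varpi\CO_F)\subset B(\CO_F)H(\CO_F)$.
\item[(M2)] We have $\xi=\psi\circ\lambda_H$, with $\psi$ unramified. There is a cocharacter $\iota$ of $T$ that normalizes $H$, and conjugation by $\iota(u)$ multiplies $\lambda_H$ by $u$. Let $\varphi_k(h)$ be the average of $\psi(-u\lambda_H(h))$ over $u\in U_k:=\CO_F^\times\cap(1+\varpi^k\CO_F)$. The product of $\varphi_k$ with the Harish-Chandra function of $G$ is integrable on $H$. The integral \eqref{def I} is defined by replacing $\xi^{-1}$ with $\varphi_k$ for large $k$. If $U=1$, then $\lambda_H=0$ and $\varphi_k=1$.
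\item[(M3)] The representation $\rho_X$ is symplectic, and its weights are $\Theta^+\sqcup-\Theta^+$. Let $G$ be split, and let $\beta$ be a simple root with suitably normalized root subgroup $u_{-\beta}$. There are two possibilities. In the first, $\Theta^+\setminus w_\beta\Theta^+=\{\gamma,\gamma'\}$ with $\gamma+\gamma'=\beta^\vee$ and $w_\beta\gamma=-\gamma'$, and $u_{-\beta}(r)\in N\gamma(1+r)^{-1}H_0$. In the second, $w_\beta\Theta^+=\Theta^+$, $u_{-\beta}(r)\in U$ and $\lambda_H(u_{-\beta}(r))=r$.
\item[(M4)] Let $\theta$ be unitary and unramified, and let $f\in I_B^G(\theta)$ be the spherical vector with $f(1)=1$. Then $\int_Hf\varphi_0\,dh=(D/P)(\theta)$.
\end{itemize}
The lists in \cite{WZ} show that the set called $\Theta^+$ there is the one defined above by the sign of $\langle\gamma,\rho\rangle$. We need (M4) only for Models 2 and 5. If $v$ and $v'$ lie in one eigenspace of $T(\CO_F)$, then averaging over conjugation by $\iota(\CO_F^\times)$ shows that one may take $k=0$ in (M2).

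\subsection{The Hecke algebra}\label{sec:Hecke}
In case (B), $J$ is a subgroup of the Iwahori subgroup, with an Iwahori factorization for every Borel subgroup containing $T$. The center of $G$ is connected and $p>7$. Hence \cite[Sections 8--10]{Ro} gives an isomorphism of $\CH$ with the Iwahori--Hecke algebra of the connected group $G_\chi$. It preserves supports, the involution $*$ and the trace $\tau(f)=f(1)$. It identifies $I_B^G(\chi\theta)^\chi$ with the unramified principal series of $G_\chi$ attached to $\theta$. Such an isomorphism also preserves temperedness and the Plancherel measure \cite{BHK}. In case (A) there is nothing to identify.

For dominant $\lambda$, let $x^{-\lambda}$ be the Iwahori--Matsumoto basis element at $\lambda(\varpi)^{-1}$, divided by the square root of its parameter. Extend multiplicatively to $X_*$. For a simple root $\alpha\in\Phi_\chi$, write $T_\alpha=T_{w_\alpha}$. No rank one subgroup of $G_\chi$ is of type $\mathrm{SU}_3$, so the Bernstein relation \cite{Lu} reads
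\begin{equation}\label{Bernstein}
bT_\alpha-T_\alpha\,w_\alpha(b)=(q_\alpha-1)\frac{b-w_\alpha(b)}{1-x^{\alpha^\vee}},\qquad b\in\CA .
\end{equation}
The center of $\CH$ is $\CA^{W_\chi}$. For dominant $\lambda$, lengths add in the product $w_0\cdot\lambda(\varpi)^{-1}$. This gives
\begin{equation}\label{star}
(x^\lambda)^*=T_{w_0}x^{-w_0\lambda}T_{w_0}^{-1}.
\end{equation}
Let $\CH'\supset\CA'$ be defined by the same relations for the lattice of those $\lambda\in\frac12X_*$ that are integral on $\Phi_\chi$. The trace and the involution extend to $\CH'$. This lattice contains $\rho^\vee$, and it contains $\mu$ by Lemma \ref{FE} below.

We let $\CH$ act on $\CA$ by the rule $(f\cdot b)x^{-\rho^\vee}e_-=fbx^{-\rho^\vee}e_-$. Put $\varepsilon=(-1)^{l(w_0)}$ and $\Av_\alpha(b)=(1+w_\alpha)\big(b/(1-x^{\alpha^\vee})\big)$.

\begin{lem}\label{poly}
We have
\[
(T_\alpha+1)\cdot b=(q_\alpha-x^{\alpha^\vee})\Av_\alpha(b),\qquad e_+\cdot b=Q^{-1}D\Av(b).
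\]
For $b\in\CA'$ we have $e_-x^{-2\rho^\vee}b\,e_-=\varepsilon Q^{-1}\Av(D^-b)\,e_-$.
\end{lem}

\begin{proof}
Put $c_\alpha^\pm=(1-q_\alpha^{\mp1}x^{\alpha^\vee})/(1-x^{\alpha^\vee})$ and $c^\pm=\prod_{\alpha>0}c^\pm_\alpha$. By \eqref{Bernstein}, as operators on $\CA'e_-\cong\CA'$,
\[
T_\alpha+1=q_\alpha c^+_\alpha\circ(1-w_\alpha),\qquad q_\alpha-T_\alpha=(1+w_\alpha)\circ c^-_\alpha .
\]
Hence $e_+\circ w_\alpha=-e_+$ and $w_\alpha\circ e_-=e_-$. Only $T_{w_0}$ contributes to the coefficient of $w_0$ in either idempotent. Therefore
\[
e_+=Q^{-1}c^+\circ\sum_w(-1)^{l(w)}w,\qquad e_-=Q^{-1}q_{w_0}^{-1}\sum_ww\circ c^- .
\]
The three formulas follow on inserting the powers of $x^{\rho^\vee}$.
\end{proof}

\subsection{The tempered spectrum}\label{sec:LLC}
We use the classification of the tempered Iwahori-spherical representations of $G_\chi$ (\cite{KL}, \cite{Re}, \cite{So}) and their Plancherel densities \cite{FOS}, in the following form.
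\begin{itemize}
\item[(L1)] Every irreducible tempered $\pi$ with $\pi^\chi\ne0$ occurs in exactly one $\Pi_\phi$. The center of $\CH$ acts on $\Pi_\phi^\chi$ by evaluation at $s$, and the conjugacy class of $s$ determines $\phi$. Moreover $\dim e_-\Pi_\phi^\chi=1$.
\item[(L2)] The parameters fall into finitely many compact families, each consisting of the unitary unramified twists of a discrete parameter of a Levi subgroup. The representations $\Pi_\phi$ are induced from the corresponding twists of a sum of discrete series. If $n=0$, then $\Pi_\phi$ is a unitary principal series.
\item[(L3)] There is a finite measure $d\phi$ of full support such that, for all $f\in\CH$ and $g\in G$, $f(g^{-1})=\int\tr\big(\Pi_\phi(g)\Pi_\phi(f)\big)\,d\phi$.
\end{itemize}
By (L1) and the Stone--Weierstrass theorem, a continuous function of $\phi$ is determined by its integrals against the elements of $\CA^{W_\chi}$. By (L2) and (M2), the function $\phi\mapsto I_\phi(f)$ is continuous.

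\subsection{The summary}
The proof has three steps.
\begin{enumerate}
\item We compute $I_H$ on the unitary principal series, using the open orbit.
\item We show that the functional $\int I_\phi(f)\,d\phi$ vanishes on $x^\lambda f$ for $\lambda$ outside a half-space. Together with step (1), this determines the functional.
\item We expand the functional in a series that converges on the whole tempered spectrum, and we sum this series on the dual group.
\end{enumerate}

\section{The unitary principal series}\label{sec:ps}

For a unitary character $\eta$ of $T(F)$, we normalize the inner product on $I_B^G(\eta)$ by $\|f\|^2=\int_H|f|^2dh$.

\begin{lem}\label{factor}
The integral $\ell_\eta(f)=\int_Hf\varphi_k\,dh$ converges absolutely and is independent of $k$ for large $k$. We have $I_H(f,f')=\ell_\eta(f)\overline{\ell_\eta(f')}$.
\end{lem}

\begin{proof}
For large $k$,
\[
I_H(f,f')=\iint f(h)\overline{f'(h')}\,\varphi_k(h'^{-1}h)\,dh\,dh' .
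\]
By (M2) this converges absolutely, also when $f$ and $f'$ are replaced by the spherical vector of $I_B^G(1)$. For large $k$, the function $f$ is invariant under conjugation by $\iota(U_k)$. The average of $\varphi_k(h'^{-1}h)$ over this conjugation of $h$ is $\varphi_k(h)\overline{\varphi_k(h')}$. This gives the convergence and the factorization. The same averaging gives the independence of $k$.
\end{proof}

Now let $\eta=\chi\theta$ with $\theta$ unitary and unramified, and write $\ell_\theta=\ell_\eta$. Let $f_1\in I_B^G(\chi\theta)^\chi$ be the function supported on $BJ$ with $f_1(1)=1$. It satisfies $bf_1=b(\theta)f_1$ for $b\in\CA$. The vectors $T_wf_1$, for $w\in W_\chi$, are supported on the sets $Bw^{-1}J$ and form an orthogonal basis. Their restrictions to $K$ do not depend on $\theta$. Let $f_+$ be their sum.

By \eqref{admissible} and (M1), the restriction of $\pi(t)f_1$ to $H$ is $\theta\delta_B^{1/2}(t)$ times the characteristic function of a subset of $H(\CO_F)$ of volume $\kappa$. Hence
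\begin{equation}\label{f1}
\ell_\theta(\pi(t)f_1)=\kappa\,\delta_B^{1/2}(t)\,x^{-\nu}(\theta),\qquad I_H(\pi(t)f_1,\pi(t)f_1)=\kappa\|f_1\|^2 .
\end{equation}

Suppose that $\theta$ is regular, that is, it has trivial stabilizer in $W_\chi$. Then $I_B^G(\chi\theta)$ is irreducible. For $w\in W_\chi$, let $A^0_w:I_B^G(\chi\theta)\to I_B^G(\chi\cdot w\theta)$ be the isomorphism that sends $f_+$ to $f_+$.

\begin{lem}\label{FE}
The element $\mu$ is integral on $\Phi_\chi$. With $\Omega=x^{\mu+\nu}P/D$, we have
\[
\ell_{w\theta}\circ A^0_w=\frac{\Omega(\theta)}{\Omega(w\theta)}\,\ell_\theta .
\]
\end{lem}

\begin{proof}
An isomorphism of irreducible unitary representations is a multiple of an isometry. By Lemma \ref{factor}, it therefore carries one functional $\ell$ to a multiple of the other. In case (A), the multiple is found by evaluating at $f_+$ and using (M4). So we may assume that $G$ is split. We write $\doteq$ for equality up to a nonzero factor that does not change under unramified twists.

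Let $\beta$ be a simple root of $G$, and let $A_{w_\beta}$ be the standard intertwining operator on $I_B^G(\eta)$. We claim that, with $\Gamma$ denoting Tate's gamma factor,
\begin{equation}\label{rank one}
\ell_{w_\beta\eta}\circ A_{w_\beta}\doteq\Gamma(0,\eta\circ\beta^\vee)^{-1}\prod_{\gamma\in\Theta^+\setminus w_\beta\Theta^+}\Gamma(\tfrac12,\eta\circ\gamma)\cdot\ell_\eta .
\end{equation}
Let $P_\beta$ be the parabolic subgroup of semisimple rank one attached to $\beta$. It is enough to test \eqref{rank one} on functions supported in the open set $P_\beta H$. On such functions, $\ell_\eta$ is the integral over $(H\cap P_\beta)\backslash H$ of the functional $\int_Ff(u_{-\beta}(r))k_\eta(r)\,dr$. By (M3), the kernel $k_\eta(r)$ is either $\eta(\gamma(1+r))|1+r|^{-1/2}$ or $\psi(-r)$. In the coordinate $r$, the operator $A_{w_\beta}$ is convolution with $\eta(\beta^\vee(\pm r))|r|^{-1}$. Since $k_\eta(0)=1$, the constant of proportionality is, up to sign, the meromorphic continuation of
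\[
\int_F\eta(\beta^\vee(r))\,|r|^{-1}\,k_{w_\beta\eta}(r)\,dr .
\]
In the second case of (M3), this is Tate's integral for $\Gamma(0,\eta\circ\beta^\vee)^{-1}$. In the first case it is a beta integral, equal up to sign to
\[
\frac{\Gamma(\frac12,\eta\circ\gamma)}{\Gamma(0,\eta\circ\beta^\vee)\,\Gamma(\frac12,\eta^{-1}\circ\gamma')}.
\]
As $\Gamma(\frac12,\eta^{-1}\circ\gamma')\Gamma(\frac12,\eta\circ\gamma')=\pm1$, this proves \eqref{rank one}.

Now let $\alpha$ be a simple root of $\Phi_\chi$ and let $w=w_\alpha$. Multiply the identities \eqref{rank one} along a reduced expression of $w$ in the Weyl group of $G$. If $c(\lambda)>0$, the gamma factor of $\chi\theta\circ\lambda$ is $\doteq x^{c(\lambda)\lambda}(\theta)$. The only inversion of $w$ that lies in $\Phi_\chi$ is $\alpha$. With $\mu_0=\mu+\nu$, we obtain
\[
\ell_{w\theta}\circ A_w\doteq\Big(x^{\mu_0-w\mu_0}\cdot\frac{1-q^{-1}x^{-\alpha^\vee}}{1-x^{\alpha^\vee}}\cdot\frac{P}{wP}\Big)(\theta)\,\ell_\theta .
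\]
By the Iwahori factorization of $J$, we have $(A_wT_\alpha f_1)(1)\doteq1$. By \cite[Theorem 3.4]{C} applied to $G_\chi$, we have $(A^0_wT_\alpha f_1)(1)=c_\alpha^+(\theta)^{-1}$. So $A_w\doteq c^+_\alpha(\theta)A_w^0$. This proves the stated identity up to a constant factor $C$.

The same formulas of Casselman show that $A_w^0$ tends to the identity along the locus $x^{\alpha^\vee}(\theta)=1$. On this locus $w\theta=\theta$. Also $\ell_\theta$ is continuous in $\theta$, and it is nonzero by \eqref{f1}. Hence $Cx^{\mu_0-w\mu_0}=1$ on the whole locus. It follows that $C=1$ and $\mu_0-w\mu_0\in\BZ\alpha^\vee$.
\end{proof}

\begin{prop}\label{ps}
Theorem \ref{main 1} holds for $\pi=I_B^G(\chi\theta)$ when $\theta$ is unitary and regular.
\end{prop}

\begin{proof}
Extend $\theta$ to a unitary character of the larger lattice, so that $\pi^\chi$ becomes a unitary $\CH'$-module. Let $v_-$ span $e_-\pi^\chi$. The map $b\mapsto bx^{-\rho^\vee}v_-$ is $\CH$-linear, and it identifies $\pi^\chi$ with the space of functions on the orbit $W_\chi\theta$. By Lemma \ref{poly}, we may scale $v_-$ so that $f_+$ corresponds to $D$. Since $D$ has no zero on the orbit, $\pi^\chi=\CA f_+$. The same lemma gives
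\begin{equation}\label{sign side}
e_-R\,bf_+=\varepsilon Q^{-1}(DD^-)(\theta)\,\Av(x^\mu Pb)(\theta)\,v_- .
\end{equation}

Write $f_+=\sum_wf^{w\theta}$ as a sum of $\CA$-eigenvectors. By Lemma \ref{poly}, $e_+f^\theta=Q^{-1}c^+(\theta)f_+$. Since $e_+f_1=(q_{w_0}Q)^{-1}f_+$, we get $f^\theta=q_{w_0}c^+(\theta)f_1$. Apply this to $w\theta$, and use Lemma \ref{FE} and \eqref{f1}. We find that $\ell_\theta(\pi(t)f^{w\theta})$ equals $(\Omega c^+x^{-\nu})(w\theta)$ times a factor independent of $w$. Summing over $w$ shows that $\ell_\theta(\pi(t)bf_+)$ is a fixed multiple of $\Av(x^\mu Pb)(\theta)$.

By \eqref{sign side} and Lemma \ref{factor}, the two sides of Theorem \ref{main 1} are therefore proportional. They agree at $v=v'=f_1$, by \eqref{f1} and the equality
\[
\|e_-Rf_1\|^2=|P(\theta)|^2\langle e_-f_1,f_1\rangle=z(\theta)Q^{-1}\|f_1\|^2 .\qedhere
\]
\end{proof}

\section{The tempered representations: some reductions}\label{sec:tempered}

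For $f\in\CH$, put $\CL(f)=\int_Hf(t^{-1}h^{-1}t)\varphi_0(h)\,dh$. By (L3), (M2) and Fubini's theorem,
\begin{equation}\label{Plancherel}
\CL(f)=\int I_\phi(f)\,d\phi .
\end{equation}

\begin{lem}\label{support}
For each $f\in\CH$ there is a constant $C$ such that $x^\lambda f$ vanishes on $H^t=t^{-1}Ht$ whenever $\langle\lambda,\rho\rangle<-C$. In particular, $\CL(x^\lambda f)=\tau(x^\lambda f)=0$ for such $\lambda$.
\end{lem}

\begin{proof}
Choose $\lambda_1$ such that $\lambda_1$ and $\lambda_1-\lambda$ are dominant for $G$. Put $t_1=(\lambda-\lambda_1)(\varpi)$. The element $x^{\lambda-\lambda_1}$ is supported on $Jt_1J$. By \eqref{admissible} we have $J\subset H^tB(\CO_F)$, and so $Jt_1J\subset H^tt_1K$.

The element $x^{\lambda_1}$ is a multiple of the inverse of an Iwahori--Matsumoto basis element. It is therefore a combination of basis elements lying below $\lambda_1(\varpi)$ in the Bruhat order. So it is supported on double cosets $K\lambda'(\varpi)K$ with $\lambda'$ in the convex hull of the Weyl orbit of $\lambda_1$.

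Let $r=\dim H=\dim N$, and give $\wedge^r\mathrm{Lie}(G)$ the norm defined by its integral structure. All weights of this representation lie in the convex hull of the Weyl orbit of $2\rho$. Hence every $g$ in the support of $x^{\lambda_1}$ has operator norm at most $q^{\langle\lambda_1,2\rho\rangle}$.

Let $\mathbf h$ span $\wedge^r\mathrm{Lie}(H^t)$. It is fixed by $H^t$. Since $\mathrm{Lie}(H^t)$ is a complement to $\mathrm{Lie}(B)$, the vector $\mathbf h$ has a nonzero component of weight $-2\rho$. So $\|t_1^{-1}\mathbf h\|\ge C_1q^{\langle\lambda_1-\lambda,2\rho\rangle}$ for some $C_1>0$.

If $x^\lambda f$ is nonzero at a point of $H^t$, then $t_1^{-1}\in Kg\,\mathrm{supp}(f)H^t$ for some $g$ as above. This gives $\|t_1^{-1}\mathbf h\|\le C_2q^{\langle\lambda_1,2\rho\rangle}$, with $C_2$ depending only on $f$. The two inequalities bound $\langle\lambda,\rho\rangle$ from below.
\end{proof}

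Let $\hat\CA$ be the ring of series $\sum c_\lambda x^\lambda$ that have only finitely many terms in each half-space $\langle\lambda,\rho\rangle>-C$. By Lemma \ref{support}, $\CL(bf)$ and $\tau(bf)$ make sense for $b\in\hat\CA$. No weight of $V$ and no coroot is orthogonal to $\rho$, so $z$ and $DD^-$ are invertible in $\hat\CA$. Put
\[
P^\flat=\det(1-q^{-1/2}x\,|\,V^\flat),\qquad b_f=P\,(f^\sharp\cdot P^\flat)\in\CA .
\]

\begin{proof}[Proof of Theorem \ref{main 1}]
The central element $DD^-$ vanishes at $s$ whenever $n\neq0$. When $n=0$, the representation $\Pi_\phi$ is a unitary principal series. So Proposition \ref{ps}, continuity and \eqref{Plancherel} give
\[
\CL(zDD^-f)=\kappa Q\,\tau(DD^-fR^*e_-R),\qquad f\in\CH .
\]
Replace $f$ by $x^\lambda f$, and sum over $\lambda$ with the coefficients of $(zDD^-)^{-1}\in\hat\CA$. All the sums are finite, and we obtain
\begin{equation}\label{key}
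\CL(f)=\kappa Q\,\tau(z^{-1}fR^*e_-R).
\end{equation}
Apply \eqref{key} to $z_1zf$ for every central $z_1$. By the last paragraph of Section \ref{sec:LLC},
\begin{equation}\label{packet}
z(s)I_\phi(f)=\kappa Q\tr\Pi_\phi(fR^*e_-R)
\end{equation}
for all $\phi$ and $f$. The algebra $\CH$ surjects onto the product of the algebras $\mathrm{End}(\pi^\chi)$, where $\pi$ runs over the constituents of $\Pi_\phi$. The theorem follows.
\end{proof}

By \eqref{star}, $R^*e_-=\varepsilon T_{w_0}x^{-w_0\mu}P^\flat x^{-\rho^\vee}e_-$. So for every trace $\tau'$ on $\CH'$ and every $b\in\CA$,
\begin{equation}\label{cyclic}
\tau'(bfR^*e_-R)=\varepsilon\,\tau'(x^{-2\rho^\vee}b\,b_f\,e_-).
\end{equation}
On the other hand, Lemma \ref{poly}, (L1) and (L3) give
\begin{equation}\label{Whittaker}
\varepsilon Q\,\tau(x^{-2\rho^\vee}b\,e_-)=\int\Av(D^-b)(s)\,d\phi .
\end{equation}
Take $\tau'=\tau$ and $b$ central in \eqref{cyclic}. Then \eqref{packet} becomes
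\begin{equation}\label{naive}
z(s)I_\phi(f)=\kappa\Av(D^-b_f)(s).
\end{equation}
The next proposition explains how to divide this identity by $z(s)$, even when $z(s)=0$.

\begin{prop}\label{series}
Suppose that $b_f/z=\sum_kb_k$ in $\hat\CA$, with $b_k\in\CA$, and that $\sum_k\Av(D^-b_k)(s)$ converges uniformly in $\phi$. Then
\[
I_\phi(f)=\kappa\sum_k\Av(D^-b_k)(s)\qquad\text{for all }\phi .
\]
\end{prop}

\begin{proof}
By \eqref{key}, \eqref{cyclic} and \eqref{Whittaker}, for every central $z_1$ we have
\[
\CL(z_1f)=\kappa\sum_k\int z_1(s)\Av(D^-b_k)(s)\,d\phi .
\]
Interchange the sum and the integral, and compare with \eqref{Plancherel}. Both sides of the asserted identity are continuous in $\phi$, so they are equal.
\end{proof}

\section{The computation on the dual group}\label{sec:dual}

\subsection{The operators}\label{sec:operators}
Let $\mathbf G={}^LG_\chi\times\Gm$, where we use the finite form of the $L$-group. An element $(g,u)$ acts on $\hg$ by $u^{-2}\mathrm{Ad}(g)$ and on $V$ by $ug$. The function $\Psi(n,v)=\langle nv,v\rangle$ on $\hg\times V$ is then invariant.

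Let $\CB$ be the flag variety of $\hg$, and let $\Fn$ be the bundle of nilradicals on it. For a closed subscheme $S\subset\hg\times V$, put
\[
\widetilde S=\{(\Fb,n,v)\in\CB\times S: n\in\Fn_\Fb\}.
\]
For $S=\hg\times0$ this is the Springer resolution $\tN$. The groups $K^{\mathbf G}(\tN)$ and $K^{\mathbf G}(\tN\times V)$ are both the representation ring of ${}^LB_\chi\times\Gm$, where ${}^LB_\chi\subset{}^LG_\chi$ is the standard Borel subgroup. Taking the trace of $(x,q^{1/2})$ gives a ring homomorphism $\cl$ from either group to $\CA$. The subbundles $V^+$ and $V^\flat$ of $\tN\times V$ are Lagrangian, so their structure sheaves have classes $P$ and $P^\flat$.

Suppose that a subgroup of $\mathbf G$ preserves $S$. We define operators on the Grothendieck group of equivariant coherent sheaves on $\widetilde S$. The element $x^\lambda$ acts by tensoring with the line bundle of class $x^\lambda$.

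For a simple root $\alpha$, let $p_\alpha$ be the projection from $\CB$ to the corresponding partial flag variety. Let $\Fu_\alpha\subset\Fn$ be the bundle of nilradicals of the parabolic subalgebras. Let $\mathrm{Kos}_\alpha$ be the operation of tensoring with the Koszul complex of the section $n$ of $\Fn/\Fu_\alpha$. Its values are supported on the locus $n\in\Fu_\alpha$, which is a union of fibers of $p_\alpha$. We let
\[
T_\alpha+1\quad\text{act by}\quad-x^{\alpha^\vee}\circ p_\alpha^*\,p_{\alpha*}\circ\mathrm{Kos}_\alpha .
\]
An element of $\CH$ acts through any chosen expression in the generators. We will not need the relations among these operators. In the split case they are, up to normalization, those of \cite{KL}.

The operators commute with closed embeddings of $S$ and with Koszul complexes pulled back from $S$. The fibers of $p_\alpha$ are $\mathbb P^1$ or $\mathbb P^1\times\mathbb P^1$. By the Lefschetz formula on these fibers, $T_\alpha+1$ changes the class $b$ into
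\[
-x^{\alpha^\vee}(1-q_\alpha x^{-\alpha^\vee})\Av_\alpha(b).
\]
So, by Lemma \ref{poly},
\begin{equation}\label{cl}
\cl(f\zeta)=f\cdot\cl(\zeta)
\end{equation}
for every class $\zeta$ on $\tN$ or on $\tN\times V$.

Now fix $\phi$. Regard $a$ as the element $(s,q^{1/2})$ of $\mathbf G$, and let $A$ be the Zariski closure of the group it generates. Then $A$ fixes $n$. By the representation theory of $\mathrm{SL}_2$, the eigenvalues of $s$ on $\ker(n|V)$ have absolute value at least $1$. Hence $V^a\cap\ker n=0$, and $\langle nv,v\rangle$ is nondegenerate on $V^a$. Similarly, the orbit of $n$ under the centralizer of $s$ is open in $\hg^a$. By generic smoothness, $Y$ is smooth.

Let $\CB_n$ be the Springer fiber of $n$. By the localization theorem \cite{Th}, direct image identifies $K(Y)_\BC$ with $K^A(\CB_n)$ specialized at $a$. This defines the operators on $K(Y)_\BC$.

Let $i^!$ denote the operation of tensoring with the Koszul complex of the point $n\in\hg$. Put $\mathbf 1=i^![\CO_{\tN}]\in K(Y)_\BC$. The direct image of $\mathbf 1$ on $\CB$ is the Koszul class of $\hg/\Fn$, and $\omega$ was chosen so that its product with this class is $D^-$. By the Lefschetz formula on $\CB$,
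\begin{equation}\label{Euler}
\Eul(Y,\omega\, i^!\zeta)=\Av\big(D^-\cl(\zeta)\big)(s),\qquad\zeta\in K^{\mathbf G}(\tN).
\end{equation}

\subsection{A convergent expansion}
Consider the cone over $\tN$ given by
\[
\CY=\{(\Fb,n,v)\in\tN\times V:\ v\in V^+_\Fb,\ nv=0\}.
\]
Its fiber $\CY_n$ over $n$ is proper over $\ker n$. So the cohomology groups of an $A$-equivariant coherent sheaf on $\CY_n$ are finitely generated modules over $\BC[\ker n]$. The eigenvalues of $a$ on $(\ker n)^*$ have absolute value at most $q^{-1/2}$. The alternating sum of the traces of $a$ on the cohomology therefore converges. We denote it by $\Tr$.

A second copy of $\Gm$ acts on $\CY$ by scaling $v$. Every class in $K^{\mathbf G}(\CY)$ lifts to $K^{\mathbf G\times\Gm}(\CY)$. Indeed, one chooses an equivariant good filtration of a sheaf and passes to the associated graded sheaf.

\begin{lem}\label{converge}
Let $\zeta\in K^{\mathbf G\times\Gm}(\CY)$, and let $b\in\CA$ be its class on $\tN\times V$. Let $b_k\in\CA$ be the class of the part of degree $k$ of its direct image on $\tN$. Then $\sum_kb_k=b/z$ in $\hat\CA$, and
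\[
\sum_k\Av(D^-b_k)(s)\,y^k=\frac{M_\phi(y)}{\det(1-ya\,|\,(\ker n)^*)}.
\]
On each family in \textup{(L2)}, $M_\phi(y)$ is a Laurent polynomial in $y$ and in the twist. In particular, at $y=1$ the series converges uniformly in $\phi$, and its sum is $\Tr(\omega\,i^!\zeta)$.
\end{lem}

\begin{proof}
Resolve $\zeta$ on the total space of $V^+$. This shows that $\sum b_ky^k$ is an element $b'(y)$ of $\CA[y^{\pm1}]$ divided by $\det(1-yq^{-1/2}x\,|\,V^-)$, where $b'(1)P=b$. The weights of $V^-$ pair negatively with $\rho$, which gives the first assertion.

By \eqref{Euler}, the second series is the graded trace of $a$ on the cohomology of $\omega\,i^!\zeta$. This cohomology is a finitely generated graded $\BC[\ker n]$-module. It is equivariant for $A$ and for the torus of twists. A finite equivariant free resolution gives the formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
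On the total space of $E$ over $\tN$, the map $(\Fb,n,v)\mapsto nv$ is a section of $E$. Its Koszul complex is supported on $\CY$. After multiplication by $b$ and by a unit of $\CA[y^{\pm1}]$, it gives a class with
\[
\sum_kb_ky^k=b\cdot\frac{\det(1-y^{-1}q^{-1/2}x\,|\,E)}{\det(1-yq^{-1/2}x\,|\,E^*)} .
\]
At $y=1$ this equals $bPP^\flat/z=b_f/z$. Now apply Lemma \ref{converge} and Proposition \ref{series}.
\end{proof}

\subsection{The stable intersection}
For general $f$ we need a class on $\CY$ whose image in $\CA$ is $b_f$.

If $\Psi$ vanishes identically on $\tN\times V$, then $nV=0$ and $V^a=0$ for all $\phi$. In that case $z(s)^{-1}=L(1/2,\phi,\rho_X)$, and part (3) of Theorem \ref{main 2} follows from \eqref{naive}. More generally, whenever $V^a=0$, part (2) follows from \eqref{naive}, \eqref{cl} and \eqref{Euler}. So from now on we assume that $\Psi$ is nonzero on $\tN\times V$.

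Let $Z=\{\Psi=0\}$. Then $\widetilde Z$ is a hypersurface in the smooth variety $\tN\times V$. It contains $V^+$ and $V^\flat$, because these are $n$-stable Lagrangians.

Choose an equivariant locally free resolution $\CR_\bullet$ of $\CO_{V^+}$ on $\widetilde Z$. A high even syzygy has projective dimension at most one on $\tN\times V$. It is therefore the cokernel of an equivariant matrix factorization $\mathcal E^1\rightleftarrows\mathcal E^0$ of $\Psi$, and we may take $\CR_\bullet$ to be eventually $2$-periodic \cite{E}. No twist by a character occurs, because $\Psi$ is invariant. Following Hochster \cite{Ho}, we put
\[
\st(\CO_{V^+},\mathcal F)=[H_{2j}(\CR_\bullet\otimes\mathcal F)]-[H_{2j+1}(\CR_\bullet\otimes\mathcal F)],\qquad j\gg0 .
\]
This is additive in $\mathcal F$, and it has the following three properties.
\begin{itemize}
\item It is supported on $\CY$. Indeed, high $\mathrm{Tor}$ sheaves are supported on the singular locus of $\widetilde Z$. There the derivative of $\Psi$ in $v$ vanishes, which means that $nv=0$.
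\item Its class on $\tN\times V$ is $P\cl(\mathcal F)$. Indeed, it equals $([\mathcal E^0]-[\mathcal E^1])[\mathcal F]$. We may take the terms of $\CR_\bullet$ to be restrictions of bundles on $\tN\times V$. They then have class zero there, since $\Psi$ is invariant. So $[\mathcal E^0]-[\mathcal E^1]=[\CO_{V^+}]$.
\item It commutes with $i^!$. This follows from the two spectral sequences of the tensor product of the periodic complex with the bounded Koszul complex.
\end{itemize}
By \eqref{cl}, the class $\st(\CO_{V^+},f^\sharp[\CO_{V^\flat}])$ on $\CY$ has image $b_f$ in $\CA$. Apply Lemma \ref{converge} and Proposition \ref{series} to a graded lift of it. Since
\[
\det(1-a\,|\,(\ker n)^*)^{-1}=L(1/2,\phi,\rho_X),
\]
we obtain part (3) of Theorem \ref{main 2}. We also obtain
\begin{equation}\label{fiber}
I_\phi(f)=\kappa\Tr\Big(\omega\st\big(\CO_{V^+},\,f^\sharp(\mathbf 1\otimes\CO_{V^\flat})\big)\Big).
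\end{equation}

\subsection{The proof of Theorem \ref{main 2}}
It remains to evaluate \eqref{fiber} when $V^a\ne0$. Let $C\subset V$ be the quadric cone $\langle nv,v\rangle=0$, which is now a hypersurface. The second argument of $\st$ in \eqref{fiber} lives on $\CB_n\times C$. The trace depends only on its specialization at $a$, so we may work on $Y\times C$.

Both $\widetilde Z$ and $V^+$ are flat over $\tN$ near $\CB_n\times\{n\}$. So $\CR_\bullet$ restricts to a resolution of $\CO_{V^+}$ on $Y\times C$. Thus on this hypersurface, $\st$ is the difference of the stable even and odd $\mathrm{Tor}$ sheaves. In particular it is symmetric and additive in both arguments.

We first find generators. Choose hyperbolic pairs of coordinates $(u_j,u_j')$ on $V^a$, for $1\le j\le m=\lfloor\frac12\dim V^a\rfloor$. If $\dim V^a$ is even, choose them so that $L=\{u_1=\dots=u_m=0\}$. For $2j<\dim V^a$, let
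\[
C_j=C\cap V^a\cap\{u_1=\dots=u_j=0\}.
\]
For $j<m$, the locus $u_{j+1}\ne0$ in $C_j$ is the product of $\Gm$ and an affine space. The last closed stratum is $L$ if $\dim V^a$ is even, and it is the doubled linear space $C_m$ if $\dim V^a$ is odd.

By localization and excision, the specialization of $K^A(Y\times C)$ at $a$ is therefore spanned by the classes $\zeta\boxtimes\CO_{C_j}$ and, in the even case, $\zeta\boxtimes\CO_L$, with $\zeta\in K(Y)_\BC$. The operators of Section \ref{sec:operators} act on the factor $\zeta$.

Each $C_j$ is cut out in $C$ by a regular sequence of linear forms. So $\zeta\boxtimes\CO_{C_j}$ is represented by a perfect complex, and it pairs to zero under $\st$. This proves part (1).

Now let $\dim V^a=2m$, and write $V=V^a\oplus V'$ with $V'$ stable under $a$. We compute $\st(\CO_L,-)$ by Tate's resolution of $\CO_L$ on $C$ (see \cite{E}). It is eventually the $2$-periodic complex on
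\[
\wedge(V/L)^*=\BS\otimes\wedge V'^* .
\]
At a point $v\in V^a$, the differential is Clifford multiplication by $v$ on the first factor.

Let $E_0\subset Y\times V^a$ be an isotropic subbundle. Locally $\BS$ is a free module over $\wedge E_0$. By Koszul duality, the cohomology of $\BS\otimes\mathrm{Sym}(E_0^*)$ is the bundle of spinors killed by $E_0$. For $E_0=L$ this is the line $\wedge^mL$. The alternating trace of $a$ on $\wedge V'^*$ is $1/L^*$. Finally, for $E=V^+$ or $V^\flat$, the class $[\CO_{E^a}]$ is $[\CO_E]$ times the Koszul class of $E/E^a$, which is invertible at $a$. After direct image to $Y$, we obtain
\begin{equation}\label{spinor}
\st(\CO_L,\CO_L)=(-1)^m/L^*,\qquad \st(\CO_L,\CO_E)=\varsigma(E).
\end{equation}

Write $\mathbf 1\otimes\CO_{V^\flat}=\zeta\boxtimes\CO_L+\sum_j\zeta_j\boxtimes\CO_{C_j}$. Pairing with $\CO_L$ and using \eqref{spinor} gives
\[
\zeta=(-1)^mL^*\varsigma(V^\flat)\mathbf 1 .
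\]
By \eqref{spinor} again, the right side of \eqref{fiber} equals $\kappa\Eul(Y,\omega\,\varsigma(V^+)\,f^\sharp\zeta)$. This proves part (2). \qed

\begin{rmk}
Here is a discrete parameter with $z(s)=0$ and $I_\phi\ne0$. Take Model 8 in case \textup{(A)}. By triality, identify $V$ with the tensor product of the standard representations of $\mathfrak{so}_8$ and $\mathfrak{sl}_2$. Let $\phi$ be trivial on the Weil group, with Jordan types $(5,3)$ and $(2)$. Then $\dim V^a=4$, and $Y$ consists of a line and three points, on which $\CA$ has distinct eigenvalues. At the point with exponent $(2,1,0,1;\frac12)$, the space $(V^+)^a$ has dimension $2$. It is maximal isotropic, so $\varsigma(V^+)=\varsigma(V^\flat)$ is nonzero there. Choosing $f^\sharp\in\CA$ to isolate this point gives $I_\phi(f)\neq0$.
\end{rmk}

\section{Steinberg representations and test vectors}\label{sec:app}

In this section we are in case (A).

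\subsection{The proof of Corollary \ref{Steinberg}}
The space $\pi^J$ is a line on which $e_-=1$ and $|x^\lambda|=q^{\langle\lambda,\rho\rangle}$. On this line,
\[
|P|=\prod_j\prod_{i=0}^{m_j-1}|1-\epsilon_jq^{i}|,\qquad |P^-|=\prod_j\prod_{i=1}^{m_j}|1-\epsilon_jq^{-i}| .
\]
Suppose that no $\epsilon_j$ equals $1$. Then Theorem \ref{main 1} gives
\[
I_H(v,v)=\kappa Q\,q^{-2\langle\rho^\vee,\rho\rangle}|P|^2/z(\pi).
\]
The pairs $(\epsilon_j,m_j)$ are permuted by complex conjugation, so $z(\pi)=|P||P^-|$. The formula follows from the identity $|1-\epsilon_jq^i|=q^i|1-\epsilon_jq^{-i}|$.

Suppose that some $\epsilon_j$ equals $1$. Then $V^a\ne0$, the variety $Y$ is a point, and $(V^+)^a=0$. Either $\dim V^a$ is odd, or $\BS(V^+)=\sum_i(-1)^i\dim\wedge^iL=0$. In both cases $I_H(v,v)=0$ by Theorem \ref{main 2}. \qed

\subsection{The proof of Proposition \ref{test}}
Here $G$ is split and $H_0=\PGL_2$. Let $\mathcal S$ be the compact induction of $\xi^{-1}$ from $H$ to $G$. Let $m_0\in\mathcal S$ be the function supported on $HJ$ and equal to $1$ on $J$. A nonzero functional that vanishes on $\pi^J$ gives a surjection $u:\mathcal S\to\pi^\vee$ with $u(m_0)=0$.

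Let $u_N$ be the composite of $u$ with the map to the Jacquet module $\pi^\vee_N$, on which $T(\CO_F)$ acts trivially. The support $\Sigma\subset H\backslash G$ of $u_N$ is nonempty, closed and $B$-stable. We will derive a contradiction.

Let $M$ be the Levi subgroup that contains $H_0$ in the definition of the model. The $B$-orbits in the open set $HMN$ correspond to the $\PGL_2$-orbits on $(\mathbb P^1)^3$. Let $D_1,D_2,D_3$ be the orbits on which exactly two of the three points coincide. Choose $l_i\in M(\CO_F)$ representing $D_i$ both over $F$ and modulo $\varpi$. Let $m_i\in\mathcal S$ be supported on $Hl_iJ$ and equal to $1$ on $l_iJ$.

Counting points on $\mathbb P^1(\mathbb F_q)$ shows that, for the three simple roots $\alpha$ of $M$, the functions $(T_\alpha+1)m_0$ are the three functions
\[
(q-1)(m_0+m_i+m_j),\qquad i<j .
\]
Hence $u(m_i)=0$ for all $i$. The $T$-translates of $m_0$ span the $NT(\CO_F)$-coinvariants of the sections over the open orbit. The function $m_i$ is supported on the union of the open orbit and $D_i$, and its restriction to $D_i$ plays the same role there. So $\Sigma$ meets neither the open orbit nor any $D_i$.

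Call a geometric $B$-orbit \emph{relevant} if $\lambda_H$ is trivial on the stabilizers in $N$ of its points. Let $O$ be an orbit of largest dimension that meets $\Sigma$, and let $y\in O\cap\Sigma$. Then $O$ is relevant and is not open. Choose a simple root $\beta$ such that the open orbit $O'$ in $OP_\beta$ differs from $O$. Consider the image of the stabilizer of $y$ in the adjoint quotient $\PGL_2$ of $P_\beta$. Either it lies in a Borel subgroup and contains its unipotent radical (type $U$), or its identity component is a torus.

In both cases $O'$ is relevant, because its stabilizers in $N$ lie in the unipotent radical $U_\beta$ of $P_\beta$. The stabilizers in $B$ of $O$ and $O'$ have the same toral rank in type $U$. In the other case the rank drops by one.

Suppose that we are in type $U$. The map $\mathcal S\to\pi^\vee_{U_\beta}$ is supported in $\Sigma P_\beta$, because every nonzero subrepresentation of $\pi^\vee_{U_\beta}$ has a nonzero Jacquet module. The orbit $yP_\beta(F)$ is open in $\Sigma P_\beta$. So we get a nonzero equivariant map on the $U_\beta$-coinvariants of the sections over this orbit. In type $U$, these coinvariants are parabolically induced from $T$, and the big cell corresponds to $O'$. The map on Jacquet modules vanishes on the big cell, since $O'$ does not meet $\Sigma$. By Bernstein's second adjointness (see \cite{BK}), the map is zero. This is a contradiction.

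So we are not in type $U$. Since $H$ has toral rank one, the stabilizers of $O'$ contain no torus. If $O'$ were not open, we could raise it by steps of type $U$ to a relevant orbit of codimension one whose stabilizers contain no torus. But the stabilizers of each $D_i$ contain a torus. By (M3), the other orbits of codimension one are the $Hw_{\beta'}B$ with $u_{-\beta'}\subset U$, and they are not relevant. Therefore $O'$ is open, and $O$ is one of the $D_i$. This contradicts the fact that $\Sigma$ meets no $D_i$. \qed

\begin{thebibliography}{DPSS}

\bibitem[BZSV]{BZSV} D. Ben-Zvi, Y. Sakellaridis, A. Venkatesh, {\it Relative Langlands duality.} arXiv:2409.04677.

\bibitem[BK]{BK} R. Bezrukavnikov, D. Kazhdan, {\it Geometry of second adjointness for $p$-adic groups.} Represent. Theory 19 (2015).

\bibitem[BBF]{BBF} B. Brubaker, D. Bump, S. Friedberg, {\it Matrix coefficients and Iwahori--Hecke algebra representations.} Adv. Math. 299 (2016).

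\bibitem[BHK]{BHK} C. Bushnell, G. Henniart, P. Kutzko, {\it Types and explicit Plancherel formul\ae\ for reductive $p$-adic groups.} Clay Math. Proc. 13 (2011).

\bibitem[CF]{CF} L. Cai, Y. Fan, {\it Families of canonical local periods on spherical varieties.} arXiv:2107.05921.

\bibitem[C]{C} W. Casselman, {\it The unramified principal series of $p$-adic groups I.} Compositio Math. 40 (1980).

\bibitem[DPSS]{DPSS} M. Dickson, A. Pitale, A. Saha, R. Schmidt, {\it Explicit refinements of B\"ocherer's conjecture for Siegel modular forms of squarefree level.} J. Math. Soc. Japan 72 (2020).

\bibitem[EG]{EG} D. Edidin, W. Graham, {\it Characteristic classes and quadric bundles.} Duke Math. J. 78 (1995).

\bibitem[E]{E} D. Eisenbud, {\it Homological algebra on a complete intersection, with an application to group representations.} Trans. Amer. Math. Soc. 260 (1980).

\bibitem[FOS]{FOS} Y. Feng, E. Opdam, M. Solleveld, {\it On formal degrees of unipotent representations.} J. Inst. Math. Jussieu 21 (2022).

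\bibitem[FGT]{FGT} M. Finkelberg, V. Ginzburg, R. Travkin, {\it Lagrangian subvarieties of hyperspherical varieties.} Geom. Funct. Anal. 35 (2025).

\bibitem[Ho]{Ho} M. Hochster, {\it The dimension of an intersection in an ambient hypersurface.} Lecture Notes in Math. 862 (1981).

\bibitem[Hs]{Hs} M.-L. Hsieh, {\it Hida families and $p$-adic triple product $L$-functions.} Amer. J. Math. 143 (2021).

\bibitem[II]{II} A. Ichino, T. Ikeda, {\it On the periods of automorphic forms on special orthogonal groups and the Gross--Prasad conjecture.} Geom. Funct. Anal. 19 (2010).

\bibitem[KL]{KL} D. Kazhdan, G. Lusztig, {\it Proof of the Deligne--Langlands conjecture for Hecke algebras.} Invent. Math. 87 (1987).

\bibitem[KO]{KO} D. Kazhdan, A. Okounkov, {\it On the unramified Eisenstein spectrum.} arXiv:2203.03486.

\bibitem[Loh]{Loh} C. J. S. Loh, {\it Period integrals of distinguished polarised strongly tempered hyperspherical varieties.} arXiv:2603.23895.

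\bibitem[Lu]{Lu} G. Lusztig, {\it Affine Hecke algebras and their graded version.} J. Amer. Math. Soc. 2 (1989).

\bibitem[MWZ]{MWZ} Z. Mao, C. Wan, L. Zhang, {\it Strongly tempered hyperspherical Hamiltonian spaces.} arXiv:2405.17699.

\bibitem[O]{O} E. Opdam, {\it A generating function for the trace of the Iwahori--Hecke algebra.} Progr. Math. 210 (2003).

\bibitem[Re]{Re} M. Reeder, {\it Isogenies of Hecke algebras and a Langlands correspondence for ramified principal series representations.} Represent. Theory 6 (2002).

\bibitem[Ro]{Ro} A. Roche, {\it Types and Hecke algebras for principal series representations of split reductive $p$-adic groups.} Ann. Sci. \'Ecole Norm. Sup. 31 (1998).

\bibitem[Sa]{Sa} Y. Sakellaridis, {\it Spherical functions on spherical varieties.} Amer. J. Math. 135 (2013).

\bibitem[SV]{SV} Y. Sakellaridis, A. Venkatesh, {\it Periods and harmonic analysis on spherical varieties.} Ast\'erisque 396 (2017).

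\bibitem[So]{So} M. Solleveld, {\it On principal series representations of quasi-split reductive $p$-adic groups.} arXiv:2304.06418.

\bibitem[Th]{Th} R. Thomason, {\it Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique.} Duke Math. J. 68 (1992).

\bibitem[WZ]{WZ} C. Wan, L. Zhang, {\it Periods of automorphic forms associated to strongly tempered spherical varieties.} arXiv:2102.03695.

\end{thebibliography}
\end{document}
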